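# Optimal Exponents for Temporal Connected Components Parameterized by Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the vertex cover number $k$ governs the complexity of finding a maximum open or closed temporal connected component. On undirected temporal graphs with $n$ vertices, one algorithm solves both problems, up to polynomial factors, in time $n^{k}$ under non-strict reachability and in time $n^{3^k}$ under strict reachability. The best previous exponents were $2^{O(k\log k)}$, and $O(k^2)$ for closed non-strict components. Assuming the Exponential Time Hypothesis, our exponents are optimal up to a constant factor. In particular, we prove that strict reachability forces an exponent of order $3^k$. The same exponents describe the maximum number of components, exactly in the non-strict case and up to a factor $1-o(1)$ in the strict case. On directed graphs, both problems are polynomial for $k\le2$ and NP-hard for $k=3$, which answers a question of Deligkas et al.

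## 1 Introduction

The edges of a temporal graph can be used only at prescribed times, and a path must use them in chronological order. Bhadra and Ferreira [1] defined two kinds of temporal connected component (tcc). Both are maximal sets of mutually reachable vertices. In a *closed* tcc the connecting paths have to stay in the set, and in an *open* tcc they do not. Finding a largest component is NP-hard for both kinds. We call these problems openTCC and closedTCC.

Deligkas, Döring, Eiben, Goldsmith, Skretas, and Tennigkeit [8] showed that both problems remain hard at constant treewidth, pathwidth, and feedback vertex number. For undirected graphs with vertex cover number $k$, they gave XP algorithms and proved W[1]-hardness. Their reduction excludes exponents $o(k)$, whereas three of their four algorithms have exponent $2^{O(k\log k)}$. For directed graphs they proved NP-hardness at $k=4$ and left $k\in\{2,3\}$ open. We address the resulting question: **What is the exact cost of computing temporal connected components in terms of the vertex cover number?**

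### Overview of Our Results

Let $n$ be the number of vertices and $M$ the number of temporal edges. The table omits polynomial factors.

| Setting | Previous [8] | This paper |
|---|---|---|
| directed, open and closed | NP-hard for $k=4$ | in P for $k\le2$, NP-hard for $k=3$ |
| undirected, non-strict, open | $n^{2^{O(k\log k)}}$ | $n^k$ |
| undirected, non-strict, closed | $M^{O(k^2)}$ | $n^k$ |
| undirected, strict, open | $n^{2^{O(k\log k)}}$ | $n^{3^k}$ |
| undirected, strict, closed | $M^{2^{O(k\log k)}}$ | $n^{3^k}$ |

For directed graphs we locate the threshold.

**Result 1.** *On directed (non-)strict temporal graphs, openTCC and closedTCC are solvable in polynomial time if the vertex cover number is at most two. With a vertex cover of size three they are NP-hard, even on simple proper graphs.*

Our main results are the following matching bounds for undirected graphs.

**Result 2.** *Let $\mathcal G$ be an undirected temporal graph with vertex cover number $k\ge1$. Put $w=k$ in the non-strict setting and $w=3^k$ in the strict setting. Then $\mathcal G$ has at most $8n^w$ open tccs and at most $8n^w$ closed tccs. Both openTCC and closedTCC can be solved in time $n^w(n+M)^{O(1)}$.*

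**Result 3.** *Unless the Exponential Time Hypothesis (ETH) fails, neither problem can be solved on undirected strict temporal graphs in time $f(k)(n+M)^{o(3^k)}$ for any computable $f$. This holds even if every edge has at most two labels.*

In the non-strict setting, the reduction of [8] already excludes time $f(k)(n+M)^{o(k)}$ under ETH. It maps Multicolored Clique with $r$ colors to proper graphs with $k\le4r+4$. The optimal exponent is therefore $\Theta(k)$ for non-strict paths and $\Theta(3^k)$ for strict paths.

For the number of components we also determine the leading constant of the exponent.

**Result 4.** *For every $k\ge2$ and infinitely many $n$, there are undirected temporal graphs with a vertex cover of size $k$ that have $\Omega_k(n^k)$ tccs in the non-strict setting. In the strict setting, there are such graphs with $\Omega_k(n^h)$ tccs, where $h\ge(1-2e^{-k/18})3^k$. Both statements hold for open and for closed tccs.*

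Our approach also applies to the temporal walk number $\mathsf{twn}$, for which [8] gives the running time $n^{2\mathsf{twn}+O(1)}$.

**Result 5.** *Fix $k\ge3$. On directed (non-)strict and on undirected non-strict temporal graphs with $\mathsf{twn}\le k$, openTCC can be solved in time $O_k(n^{k/2})+(n+M)^{O(1)}$.*

### Related Work

Jarry and Lotker [11] solved both problems on trees. Parameterizations by lifetime and solution size were studied by Costa et al. [7], and distance to transitivity by Casteigts, Morawietz, and Wolf [4]. Casteigts, Komusiewicz, and Morawietz [3] showed that even finding a nontrivial closed component is hard. Par [12] recently treated vertex cover number two for temporal path covers.

The closest work is [8]. Its algorithm for open components bounds a VC-dimension through blocking configurations, which are closely related to the antichains studied here. Its algorithm for closed components lets vertices delegate to representatives, an idea that Casteigts, Döring, Molter, and Zehavi [2] introduced for temporal spanners. The non-strict case of our Lemma 5 is their grouping argument, restated for arrival times.

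From [8] we also take the reduction scheme from Directed Cut, the threshold and portal vertices, and the use of orthant depth with its four-orthant edge gadget (see also [9]). The ternary codes in Section 6.3 form a skew Bollobás system of triples in the sense of Hegedüs and Frankl [10].

## 2 Technical Overview

**Two cover vertices.** In a directed graph with two cover vertices, a constant number of routes between them serves an entire component. Once these routes and five thresholds are guessed, the remaining conflicts form a bipartite graph.

**Antichains of arrival vectors.** In an undirected graph, we record for each vertex outside the cover its earliest arrival time at every cover vertex. A vertex with a smaller vector can imitate the paths of a vertex with a larger one. We show that at most $w$ vectors are pairwise incomparable, so every component has at most $w$ representatives. The component can be recovered from its representatives by a deletion procedure. No connecting trees have to be guessed.

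**Ternary codes.** A strict path cannot enter and leave a vertex at the same time. We exploit this by joining a vertex to each cover vertex early, at a variable middle time, or late. Almost all of the $3^k$ patterns then behave as independent coordinates. Arranging the coordinates in five layers lets one vertex take part in two comparisons without creating shortcuts.

## 3 Conclusion and Outlook

For open and closed components alike, the dependence on the vertex cover number is now known in the directed, undirected non-strict, and undirected strict settings. Three questions remain.

1. ETH determines the optimal exponents only up to a constant factor. Result 4 shows that a better leading constant would require an algorithm that does not list all components.
2. Result 3 uses edges with two labels. We do not know the optimal exponent for simple strict graphs.
3. Our proof of Result 5 does not cover undirected strict graphs that are not proper.

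## 4 Preliminaries

A *temporal graph* $\mathcal G$ is a directed or undirected graph, its *footprint*, with a finite nonempty set of positive integer labels on each edge. An edge together with one of its labels is a *temporal edge*. The largest label is $\Lambda$. Vertex covers refer to the underlying undirected footprint. The graph is *simple* if every edge has one label, and *proper* if incident edges never share a label.

The labels along a *temporal walk* increase strictly in the strict setting and weakly in the non-strict setting. A walk can be shortened to a path on a subset of its vertices that arrives no later, so we use walks freely. We say that $x$ *reaches* $y$ if $x=y$ or there is a temporal path from $x$ to $y$.

A set $C$ is *open-connected* if its vertices reach each other in $\mathcal G$, and *closed-connected* if they do so in $\mathcal G[C]$. Open and closed tccs are the inclusion-maximal sets of these kinds. The *temporal walk number* is the least number of temporal walks that partition the temporal edges.

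We use two published results.

- Under ETH, Multicolored Clique with $r$ colors on a graph $H$ cannot be solved in time $f(r)|H|^{o(r)}$ [6].
- For fixed $d\ge3$, a point lying in the maximum number of $n$ given axis-parallel boxes in $\mathbb R^d$ can be found in time $O(n^{d/2})$ [5].

## 5 Directed Graphs with Constant Vertex Cover

This section proves Result 1.

### 5.1 Hardness for Three Cover Vertices

Directed Cut asks whether a loopless digraph $([N],A)$ has $\ell$ arcs such that no head of one is the tail of another. It is NP-hard, since Max Cut reduces to it by replacing each edge with two opposite arcs.

**Construction.** Take a vertex $x_e$ for every $e\in A$, and the auxiliary set $B=\{a,b_1,b_2,p_1,\dots,p_N\}$. Add the following arcs, with distinct labels increasing in the order listed.

1. All arcs $(z,a)$ with $z\in B\setminus\{a\}$.
2. For $v=1,\dots,N$: the arc $(b_1,p_v)$, then all $(x_e,b_1)$ with $\operatorname{head}(e)=v$.
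3. For $v=N,\dots,1$: all $(a,x_f)$ with $\operatorname{tail}(f)=v$, then all $(x_e,a)$ with $\operatorname{head}(e)=v$.
4. For $v=1,\dots,N$: the arc $(p_v,b_2)$, then all $(b_2,x_f)$ with $\operatorname{tail}(f)=v$.
5. All arcs $(a,z)$ with $z\in B\setminus\{a\}$.

The graph is simple and proper, and $\{a,b_1,b_2\}$ is a vertex cover.

**Lemma 1.** *The maximum size of an open tcc, and of a closed tcc, is $|B|$ plus the optimum of the Directed Cut instance.*

*Proof.* Let $e\ne f$. A path from $x_e$ to $x_f$ uses only blocks 2–4. A vertex $x_g$ entered in block 3 can be left within these blocks only toward $a$, and one entered in block 4 cannot be left. The path is therefore $x_e,a,x_f$ or $x_e,b_1,p_v,b_2,x_f$.

The first is temporal exactly when $\operatorname{head}(e)>\operatorname{tail}(f)$. The second is temporal exactly when $\operatorname{head}(e)<v\le\operatorname{tail}(f)$. So $x_e$ reaches $x_f$ if and only if $\operatorname{head}(e)\ne\operatorname{tail}(f)$, and then it does so with all inner vertices in $B$.

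Every ordered pair involving a vertex of $B$ is joined through $a$ by blocks 1, 3, and 5. Hence $B$ together with any feasible set of arcs is closed-connected. Conversely, the vertices $x_e$ in an open-connected set correspond to a feasible set of arcs. ∎

### 5.2 An Algorithm for Two Cover Vertices

Let $\{a,b\}$ be a vertex cover, and write $\bar a=b$ and $\bar b=a$. We look for a maximum tcc $C$ and may assume $|C|\ge2$. For closedTCC, we first guess $C\cap\{a,b\}$ and delete all arcs at cover vertices outside $C$.

An arc with label $t$ *departs* at $t$. It *arrives* at $t+1$ in the strict setting and at $t$ in the non-strict setting. For a vertex $x\notin\{a,b\}$ and a cover vertex $z$, define:

- $\operatorname{out}_x(z)$, the earliest arrival of an arc $(x,z)$, or $\infty$ if there is none;
- $\operatorname{in}_x(z)$, the latest departure of an arc $(z,x)$, or $-\infty$ if there is none.

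For the cover vertices, put $\operatorname{out}_z(z)=0$, $\operatorname{in}_z(z)=\Lambda+1$, $\operatorname{out}_z(\bar z)=\infty$, and $\operatorname{in}_z(\bar z)=-\infty$.

A *$z$-link* is a temporal path from $z$ to $\bar z$, so it has one or two arcs. It is *usable* by $x$ if it departs no earlier than $\operatorname{out}_x(z)$. A path visits each cover vertex at most once. Hence $x$ reaches $y\ne x$ exactly when one of the following holds for some $z$:

- $x$ reaches $y$ *directly*, meaning $\operatorname{out}_x(z)\le\operatorname{in}_y(z)$;
- some $z$-link usable by $x$ arrives by time $\operatorname{in}_y(\bar z)$.

**Guesses.** Guess values $\tau,p_a,q_a,p_b,q_b$ among $0$, $\pm\infty$, and the arrival times of arcs. Guess also a set $\Gamma$ of at most 8 links and a set $K$ of at most 13 vertices. Write $x\Rightarrow y$ if $x$ reaches $y$ directly or through a link of $\Gamma$. We require $x\Rightarrow y$ for all distinct $x,y\in K$. For closedTCC, $K$ must also contain the guessed cover vertices and all vertices on links of $\Gamma$.

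Classify vertices as follows.

- $v$ is a *$z$-source* if $\operatorname{out}_v(z)\le\tau<\operatorname{out}_v(\bar z)$. It is a *critical* $z$-source if also $\operatorname{out}_v(z)>p_z$.
- $v$ is a *$\bar z$-sink* if $\operatorname{in}_v(z)<\tau\le\operatorname{in}_v(\bar z)$. It is a *critical* $\bar z$-sink if also $\operatorname{in}_v(\bar z)<q_z$.

The definitions give two facts.

- **(F1)** Suppose $\min\operatorname{out}_x\le\tau\le\max\operatorname{in}_y$ and $x$ does not reach $y$ directly. Then, for some $z$, the vertex $x$ is a $z$-source and $y$ is a $\bar z$-sink.
- **(F2)** A $z$-source does not reach a $\bar z$-sink through a $\bar z$-link.

**Completing a guess.** Let $U$ consist of the vertices $v\notin K$ that satisfy the following for both choices of $z$.

- **(U1)** $v\Rightarrow u$ and $u\Rightarrow v$ for all $u\in K$.
- **(U2)** $\min\operatorname{out}_v\le\tau\le\max\operatorname{in}_v$.
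- **(U3)** If $v$ is a $z$-source, then $\operatorname{out}_v(\bar z)\le q_z$, or some $z$-link in $\Gamma$ is usable by $v$ and arrives by $q_z$.
- **(U4)** If $v$ is a critical $\bar z$-sink, then $\operatorname{in}_v(z)\ge p_z$ and $v$ is not a critical $z$-source.

Two vertices $x,y\in U$ *conflict* if $x\not\Rightarrow y$ or $y\not\Rightarrow x$. We output $K$ together with a largest conflict-free subset of $U$. This set is connected in the required sense. By the next lemma, it can be computed by bipartite matching.

**Lemma 2.** *The conflict graph on $U$ is bipartite.*

*Proof.* Suppose $x\not\Rightarrow y$. By (U2) and (F1), $x$ is a $z$-source and $y$ is a $\bar z$-sink for some $z$. By (U3), $y$ is critical. By (U4), $x$ is critical too, since otherwise $\operatorname{out}_x(z)\le p_z\le\operatorname{in}_y(z)$.

Let $U_z$ consist of the critical $z$-sources and the critical $z$-sinks in $U$. Every conflict joins $U_a$ to $U_b$. No vertex is a source of both kinds or a sink of both kinds, so (U4) shows that $U_a$ and $U_b$ are disjoint. ∎

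**Lemma 3.** *For some guess, $K\subseteq C$ and $C\setminus K$ is a conflict-free subset of $U$.*

*Proof.* For closedTCC, consider only links inside $C$. Let $\tau=\max_{x\in C}\min\operatorname{out}_x$, attained at $s$. Since $s$ reaches all of $C$, every vertex of $C\setminus\{s\}$ satisfies (U2).

If $C$ has no $z$-source, put $p_z=q_z=-\infty$, which makes (U3) and (U4) vacuous on $C$ for this $z$. Otherwise, for each $z$-source $x\in C$, let $q(x)$ be the minimum of $\operatorname{out}_x(\bar z)$ and the arrival times of the $z$-links usable by $x$. Choose a $z$-source $s_z\in C$ that maximizes $(q(x),\operatorname{out}_x(z))$ lexicographically, and let $(q_z,p_z)$ be this maximum.

Let $S$ consist of $s$ and the chosen vertices $s_z$. For each $z$, consider the deadlines $q_z$ and $\operatorname{in}_y(\bar z)$ for $y\in S$. For each deadline, put into $\Gamma$ a latest-departing $z$-link that arrives by it, if one exists. Let $K$ consist of $S$ and the additional vertices required for closedTCC. Then (U3) holds throughout $C$.

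To check (U4), let $y\in C\setminus S$ be a critical $\bar z$-sink. The vertex $s_z$ reaches $y$. It cannot do so directly through $\bar z$ or through a $z$-link, because $\operatorname{in}_y(\bar z)<q_z$. By (F2), it therefore does so directly through $z$. Thus $\operatorname{in}_y(z)\ge p_z$.

Suppose that $y$ is also a critical $z$-source. Then $q(y)<q_z$ by the choice of $s_z$. Every $z$-link usable by $y$ is usable by $s_z$, so $\operatorname{out}_y(\bar z)<q_z$. Hence
$$p_z\le\operatorname{in}_y(z)<\tau<\operatorname{out}_y(\bar z)<q_z .$$
The two values at $y$ are finite, so $y$ is not a cover vertex. The corresponding arcs form a $z$-link through $y$ that is usable by $s_z$ and arrives before $q_z$. This contradicts the definition of $q_z$, and (U4) follows.

It remains to show $x\Rightarrow y$ for distinct $x,y\in C$. For $y\in S$ this follows from the choice of $\Gamma$. Let $y\notin S$, and suppose $x$ does not reach $y$ directly. By (F1) and (F2), $x$ is a $z$-source, $y$ is a $\bar z$-sink, and $x$ reaches $y$ through a $z$-link.

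If $y$ were critical, this link would arrive before $q_z$ and so would not be usable by $s_z$. Then $\operatorname{out}_x(z)<p_z\le\operatorname{in}_y(z)$, and $x$ would reach $y$ directly. So $y$ is not critical, and (U3) gives $x\Rightarrow y$. ∎

There are polynomially many guesses, so Lemmas 1–3 prove Result 1.

## 6 Undirected Vertex Cover

### 6.1 Antichains of Arrival Vectors

Consider an undirected temporal graph with a vertex cover $Z$ of size at most $k$, and let $I$ be the set of the other vertices. For $x\in I$ and $z\in Z$, define:

- $\alpha_x(z)$, the least possible last label of a temporal path from $x$ to $z$;
- $\mu_x(z)$, the least label of the edge $xz$.

Missing values are $\infty$. Vectors are compared coordinatewise, so $\alpha_x\le\mu_x$.

**Lemma 4 (Delegation).** *If $x,y\in I$ and $\alpha_x\le\mu_y$, then $\alpha_x\le\alpha_y$, and $x$ reaches every vertex $v\ne y$ that $y$ reaches.*

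*Proof.* A path from $y$ starts with an edge $yz$ whose label is at least $\alpha_x(z)$. Replace this edge by an earliest path from $x$ to $z$. ∎

**Lemma 5 (Antichain bound).** *Let $A\subseteq I$ satisfy $\alpha_x\not\le\alpha_y$ for all distinct $x,y\in A$. Then $|A|\le k$ in the non-strict setting and $|A|\le3^k$ in the strict setting.*

*Proof.* Assume $|A|\ge2$. Then no vertex of $A$ is isolated.

In the non-strict setting, map each $x\in A$ to a cover vertex minimizing $\mu_x$. Suppose distinct $x,y$ are mapped to $z$, with $\mu_x(z)\le\mu_y(z)$. Then $x$ reaches $y$ in time to use any edge of $y$. So $\alpha_x\le\mu_y$, and Lemma 4 gives a contradiction. The map is therefore injective.

We turn to the strict setting.

**Essential edges.** Call a temporal edge $(xz,t)$ with $x\in I$ *essential* if it is the only temporal walk from $x$ to $z$ that arrives by time $t$. Let $e_x(z)$ be the label of the essential edge from $x$ to $z$, or $\infty$ if there is none. Then $\alpha_x\le e_x$.

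If the first edge of a walk from $x$ is not essential, it can be replaced by a walk that starts strictly earlier and arrives no later. Repeating this, we may assume that walks from $x$ start with an essential edge.

For distinct $x,y\in A$, put
$$D(x,y)=\{z\in Z: e_y(z)<\alpha_x(z)\}.$$
This set is nonempty, since otherwise the proof of Lemma 4 would give $\alpha_x\le\alpha_y$. Each $z\in D(x,y)$ satisfies $e_y(z)<e_x(z)$. Moreover,
$$z'\in D(x,y)\ \text{ and }\ e_y(z)<e_y(z')\quad\Longrightarrow\quad e_y(z)\le e_x(z). \tag{1}$$
Otherwise the walk $x,z,y,z'$ would be temporal and would arrive at time $e_y(z')<\alpha_x(z')$.

**Words and forks.** Let $t_1<\dots<t_p$ be the finite values of $e_x$, and let $S_i=e_x^{-1}(t_i)$. The *word* of $x$ is $(S_1,t_1)\cdots(S_p,t_p)$. For distinct $x,y\in A$, the word of $y$ is not a prefix of the word of $x$, because $D(x,y)\ne\emptyset$.

For a prefix $\pi$, let $\operatorname{supp}(\pi)$ be the union of its sets. Let $A_\pi$ be the set of vertices in $A$ whose words begin with $\pi$. Call $\pi$ a *fork* if $|A_\pi|\ge2$, and in that case define
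$$\operatorname{act}(\pi)=\bigcup_{x,y\in A_\pi,\ x\ne y}D(x,y).$$
This set is nonempty. It is disjoint from $\operatorname{supp}(\pi)$, because the vectors $e_x$ with $x\in A_\pi$ agree there.

The empty prefix is a fork. So the word of every $x\in A$ has a longest prefix that is a fork, and this prefix is followed by a letter $(S_x,t_x)$. Let $B_\pi$ be the set of vertices whose longest fork is $\pi$. Distinct members of $B_\pi$ have distinct letters $(S_x,t_x)$.

**Claim 1.** *The map $x\mapsto S_x\cap\operatorname{act}(\pi)$ is injective on $B_\pi$.*

Let $x,y\in B_\pi$ be distinct, with $t_x\le t_y$. We first show that
$$z\in S_x\ \text{ and }\ e_y(z)\ne t_x\quad\Longrightarrow\quad z\in D(y,x). \tag{2}$$
Suppose instead that a walk from $y$, starting with an essential edge, reaches $z$ by time $t_x$. If its first label is $t_x$, it consists of one edge and $e_y(z)=t_x$. So its first label is smaller than $t_x\le t_y$, and its first edge is recorded in $\pi$. Then $x$ has an edge with the same label to the same cover vertex. This gives a second walk from $x$ to $z$ arriving by $t_x$, although $(xz,t_x)$ is essential. This proves (2).

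If $t_x=t_y$, then $S_x\ne S_y$. Applying (2) in both directions puts their symmetric difference inside $\operatorname{act}(\pi)$, so the images differ.

If $t_x<t_y$, then (2) gives $S_x\subseteq\operatorname{act}(\pi)$. Suppose $S_y\cap\operatorname{act}(\pi)=S_x$, and take $z'\in D(x,y)\subseteq\operatorname{act}(\pi)$. If $z'$ were in $S_y$, it would be in $S_x$ and would satisfy $e_x(z')<e_y(z')$, which is impossible. Hence $z'\notin\operatorname{supp}(\pi)\cup S_y$, that is, $e_y(z')>t_y$. Applying (1) to any $z\in S_x\subseteq S_y$ gives $t_y\le t_x$, a contradiction. This proves Claim 1.

**Claim 2.** *Distinct forks $\pi,\rho$ with the same support $F$ satisfy $\operatorname{act}(\pi)\cap\operatorname{act}(\rho)=\emptyset$.*

Let $x\in A_\pi$ and $y\in A_\rho$. These vertices are distinct, since different prefixes of one word have different supports.

Suppose $D(x,y)\not\subseteq F$. Then (1) gives $e_y\le e_x$ on $F$. Consequently the nonempty set $D(y,x)$ avoids $F$, and (1) gives $e_x\le e_y$ on $F$. This forces $\pi=\rho$. Hence $D(x,y)\subseteq F$, and by symmetry $D(y,x)\subseteq F$.

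Now suppose $z\in D(x,x')\cap D(y,y')$ with $x,x'\in A_\pi$ and $y,y'\in A_\rho$. Then $z\notin F$, so $z$ lies in neither $D(x,y')$ nor $D(y,x')$. Therefore
$$e_{x'}(z)<\alpha_x(z)\le e_{y'}(z)<\alpha_y(z)\le e_{x'}(z),$$
a contradiction. This proves Claim 2.

**Counting.** By Claim 2, the sets $\operatorname{act}(\pi)$ of the forks with support $F$ are disjoint nonempty subsets of $Z\setminus F$. We have $2^a+2^b\le2^{a+b}$ for $a,b\ge1$, so Claim 1 gives
$$|A|=\sum_\pi|B_\pi|\le\sum_{F\subseteq Z}\ \sum_{\operatorname{supp}(\pi)=F}2^{|\operatorname{act}(\pi)|}\le\sum_{F\subseteq Z}2^{|Z|-|F|}\le3^k. \qquad∎$$

### 6.2 One XP Algorithm for Open and Closed Components

*Proof of Result 2.* Compute a minimum vertex cover $Z$ in time $2^kn^{O(1)}$, and let $I$ be its complement. For a vertex set $X$, put $\mathcal G_X=\mathcal G$ for openTCC and $\mathcal G_X=\mathcal G[X]$ for closedTCC.

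**Guesses.** Guess a set $K=Z_0\cup R$ with $Z_0\subseteq Z$, $R\subseteq I$, and $|R|\le w$. Call a set $X$ with $K\subseteq X\subseteq K\cup I$ *stable* if the following hold in $\mathcal G_X$.

- **(a)** Every vertex of $X$ is mutually reachable with every vertex of $K$.
- **(b)** For every $x\in X\setminus K$, some $r\in R$ satisfies $\alpha_x\le\mu_r$.

The vectors in (b) are indexed by $Z\cap V(\mathcal G_X)$, which does not depend on $X$.

**Completing a guess.** Start with $X=K\cup I$. While some vertex of $X\setminus K$ violates (a) or (b), delete it. Record the final set if it is stable.

Enlarging $X$ preserves paths, can only decrease $\alpha_x$, and does not change $\mu_r$. So no vertex of a stable set is ever deleted. If a stable set exists, the procedure records a stable set that contains all stable sets.

**Soundness.** Let $X$ be stable. Pairs involving $K$ are connected by (a). For distinct $x,y\in X\setminus K$, take $r$ as in (b) for $x$. Then $r$ reaches $y\ne r$ in $\mathcal G_X$, and by Lemma 4 so does $x$. Thus $X$ is connected in the required sense.

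**Completeness.** Let $C$ be a tcc, and put $Z_0=C\cap Z$. Consider the vectors $\alpha_x$ for $x\in C\cap I$, computed in $\mathcal G_C$. Let $R$ contain one vertex for each maximal vector. Lemma 5, applied to $\mathcal G_C$, gives $|R|\le w$.

Every $x\in C\cap I$ has some $r\in R$ with $\alpha_x\le\alpha_r\le\mu_r$. So $C$ is stable for this guess. The recorded set is connected and contains $C$, and hence equals $C$ by maximality.

**Running time.** If $n\ge w$, the number of guesses is at most
$$2^k\sum_{i\le w}\binom ni\le(2e/w)^wn^w\le e^2n^w.$$
If $n<w$, it is at most $2^n\le n^w$. Each guess takes polynomial time and records at most one set, and every tcc is recorded. ∎

### 6.3 Ternary Ports

Let $Y$ be a set of $m$ cover vertices. Call a map $f\colon Y\to\{0,1,2\}$ a *code* if it takes each of the values $0$ and $2$ fewer than $m/2$ times. By Hoeffding's inequality, there are at least $(1-2e^{-m/18})3^m$ codes.

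Fix distinct codes $f_1,\dots,f_h$, ordered by non-increasing sum of values. Fix an integer $N$ and put $L=2(h+1)N+1$. A *phase* is a time interval $[s,s+L]$. We attach vertices outside the cover, called *terminals*, to $Y$ by two kinds of edge sets. Let $i\in[h]$ and $a\in[N]$.

- The *lower port* $(i,a)$ joins a terminal to $f_i^{-1}(0)$ at time $s$, and to $f_i^{-1}(1)$ at time $s+2(iN+a)-1$.
- The *upper port* $(i,a)$ joins a terminal to $f_i^{-1}(1)$ at time $s+2(iN+a)$, and to $f_i^{-1}(2)$ at time $s+L$.

Each port uses exactly one label strictly inside the phase, its *middle label*.

**Lemma 6.** *Consider a lower port $(i,a)$ and an upper port $(j,b)$ in the same phase. They contain a strict two-edge path, from the terminal of the lower port to that of the upper port, if and only if $i\ne j$ or $a\le b$.*

*Proof.* If $f_i(y)<f_j(y)$ for some $y$, then the path through $y$ is strict, and $i\ne j$.

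Otherwise $f_i\ge f_j$ pointwise, so $i\le j$. The set $f_j^{-1}(0)\cup f_i^{-1}(2)$ has fewer than $m$ elements, and any $y$ outside it has $f_i(y)=f_j(y)=1$. The path through such a $y$ is strict exactly when $iN+a\le jN+b$, which means $i<j$ or $a\le b$. Finally, if $i=j$, the two ports meet only in $f_i^{-1}(1)$. ∎

**Observation 7.** *Suppose that, within a phase, every edge joins a terminal to a cover vertex, and every terminal uses at most one label strictly inside the phase. Then every strict path between two terminals within the phase has two edges.*

*Proof.* An inner terminal would be entered by an edge that is not the first and left by an edge that is not the last. These edges would have two distinct labels strictly inside the phase. ∎

### 6.4 The Lower Bound for Strict Graphs

**Intuition.** Each code serves as a coordinate. A terminal imposes a lower bound on one coordinate and an upper bound on another. Its two ports must lie in different phases, so we first prove hardness of orthant depth in a layered form.

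Consider points with coordinates $x_{c,i}\in[N]$, where $c\in[5]$ is the *layer* and $i\in[r]$. A *layered orthant* is a set
$$\{x_{c,i}\ge a,\ x_{d,j}\le b\}\qquad\text{with } c<d \text{ and } a,b\in[N].$$
An orthant $O$ *blocks* $O'$ if the lower bound of $O$ and the upper bound of $O'$ concern the same coordinate and the former exceeds the latter. A family has a common point if and only if no member blocks another: give each coordinate its largest lower bound, or $1$ if it has none.

**Lemma 8.** *Given an instance of Multicolored Clique with $r$ classes of size $N$, one can compute in polynomial time a multiset of layered orthants and an integer $\ell$ with the following property. A multicolored clique exists if and only if some point lies in at least $\ell$ of the orthants.*

*Proof.* Identify each class with $[N]$, and let $E$ be the set of edges between different classes. Put
$$u_i=x_{2,i},\qquad v_i=N+1-x_{3,i},\qquad w_i=x_{4,i}.$$
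For all $i,j\in[r]$ and $a,b\in[N]$, each of the following conditions describes a layered orthant:
$$u_i\ge a\wedge v_j\ge b,\qquad v_i\le a\wedge w_j\le b,\qquad u_i\ge a\wedge w_j\le b,\qquad u_i\le a,\qquad w_i\ge a.$$
The last two use the trivial bounds $x_{1,1}\ge1$ and $x_{5,1}\le N$.

Let $P=4|E|+1$. For every $i\in[r]$ and $a\in[N]$, take

- $2P$ copies each of $u_i\ge a\wedge v_i\ge a$ and $v_i\le a\wedge w_i\le a$;
- $P$ copies each of $u_i\le a$ and $w_i\ge a$.

For a fixed $i$, the number of these orthants containing a given point is $P$ times
$$2\min(u_i,v_i)+2\bigl(N+1-\max(v_i,w_i)\bigr)+(N+1-u_i)+w_i=3(N+1)-|u_i-v_i|-|v_i-w_i|.$$

For each edge between $a$ in class $i$ and $b$ in class $j>i$, add the four orthants below, omitting any that is empty:
$$u_i\ge a\wedge w_j\le b,\qquad u_j\ge b\wedge w_i\le a,\qquad u_i>a\wedge v_j>b,\qquad v_i<a\wedge w_j<b.$$
Call a point *consistent* if $u_i=v_i=w_i$ for all $i$. A consistent point lies in two of these four orthants if $(u_i,u_j)=(a,b)$, and in exactly one otherwise.

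Put $\ell=3Pr(N+1)+|E|+\binom r2$. An inconsistent point lies in at most $3Pr(N+1)-P+4|E|<\ell$ orthants. A consistent point lies in at least $\ell$ orthants exactly when $u_1,\dots,u_r$ form a clique. ∎

**Construction.** Let $m\ge25$ be least with $3^m\ge2r$. Then there are at least $r$ codes, and we use $h=r$ of them. The vertex cover is $Z=Y\cup\{g_1,\dots,g_5\}$, where the $g_c$ are called *gates*.

Phase $c\in[5]$ is $[s_c,s_c+L]$, with $s_c=3+(c-1)(L+1)$. All pairs in $Z$ are joined at time $1$ and at time $s_5+L+1$. Each occurrence of an orthant $\{x_{c,i}\ge a,\ x_{d,j}\le b\}$ from Lemma 8 becomes a terminal with

- an edge at time $2$ to every gate except $g_c$;
- the lower port $(i,a)$ in phase $c$;
- the upper port $(j,b)$ in phase $d$;
- an edge to $g_d$ at time $s_d+L$.

Every edge has at most two labels.

**Lemma 9.** *A terminal $O$ reaches another terminal $O'$ if and only if $O$ does not block $O'$. In that case it does so by a two-edge path through $Z$.*

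*Proof.* Let $O$ have the lower bound $x_{c,i}\ge a$, and let $O'$ have the upper bound $x_{d,j}\le b$. If $c\ne d$, the path through $g_d$ is strict. If $c=d$ and $O$ does not block $O'$, Lemma 6 provides the path.

Now suppose $c=d$, $i=j$, and $a>b$. No edge of $O'$ is later than $s_c+L$. A path from $O$ to $O'$ therefore uses only labels in $[2,s_c+L]$, and so it uses no edge inside $Z$. Its first edge is a gate edge at time $2$ or belongs to the lower port of $O$.

In the first case the path goes to a gate $g_{c'}$ with $c'\ne c$. It must continue at time $s_{c'}+L$ to a terminal whose upper bound lies in layer $c'$. That terminal differs from $O'$ and has no later edge, so the path cannot reach $O'$.

In the second case the whole path lies in phase $c$. No terminal has two ports in one phase, so by Observation 7 the path has two edges. They belong to the lower port of $O$ and the upper port of $O'$, contradicting Lemma 6. ∎

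*Proof of Result 3.* The edges inside $Z$ connect every cover vertex to and from any vertex $x$, using only $Z\cup\{x\}$. By Lemma 9, $Z$ together with a family of orthants that has a common point is closed-connected. Conversely, the terminals of an open-connected set have a common point. So both problems have optimum at least $|Z|+\ell$ exactly when a multicolored clique exists.

The construction has polynomial size, and $3^{|Z|}=3^{m+5}=O(r)$. An algorithm with running time $f(k)(n+M)^{o(3^k)}$ would thus solve Multicolored Clique in time $f'(r)|H|^{o(r)}$, contradicting ETH. ∎

### 6.5 The Number of Components

*Proof of Result 4.* We construct graphs on a set $B$ of size $O_k(1)$ together with vertices $\ell_{i,a}$ and $u_{i,a}$ for $i\in[h]$ and $a\in[N]$. They will have two properties:

- $\ell_{i,a}$ does not reach $u_{i,b}$ when $a>b$;
- every other ordered pair $x,y$ is joined by a path within $B\cup\{x,y\}$.

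For each $\theta\in[N]^h$, the set
$$B\cup\{\ell_{i,a}:a\le\theta_i\}\cup\{u_{i,b}:b\ge\theta_i\}$$
is then closed-connected. Every vertex outside it fails to be mutually reachable with some $\ell_{i,\theta_i}$ or $u_{i,\theta_i}$. So these $N^h=\Omega_k(n^h)$ sets are both open and closed tccs.

**Strict graphs.** Let $B=Y$ have size $k$. Use all $h$ codes and the single phase $[2,L+2]$. Join all pairs in $Y$ at times $1$ and $L+3$.

Give $\ell_{i,a}$ the lower port $(i,a)$ and edges to all of $Y$ at time $L+2$. Give $u_{i,b}$ the upper port $(i,b)$ and edges to all of $Y$ at time $2$. Then the vertices of $Y$ and the $u_{i,b}$ reach everything, and the vertices of $Y$ and the $\ell_{i,a}$ are reached by everything.

By Observation 7, a path from $\ell_{i,a}$ to $u_{j,b}$ has two edges. By strictness, both are port edges. Lemma 6 now gives the two properties.

**Non-strict graphs.** Let $h=k$, and take cover vertices $z_1,\dots,z_k$ with indices modulo $k$. The set $B$ consists of these and of portals $p_{i,j}$ for $j\notin\{i,i+1\}$. Add the following edges.

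- Join $\ell_{i,a}$ to $z_i$ at time $1+a$, and to $z_{i+1}$ at time $N+3+a$.
- Join $p_{i,j}$ to $z_i$ at time $N+2$, and to $z_j$ at time $N+3$.
- Join $u_{i,b}$ to $z_{i+1}$ at time $N+3+b$.
- At time $1$, join the cover vertices to all vertices except the $\ell_{i,a}$.
- At time $2N+4$, join the cover vertices to all vertices except the $u_{i,b}$.

The last two items connect all ordered pairs other than those of the form $(\ell_{i,a},u_{j,b})$. Paths for these pairs use only labels in $[2,2N+3]$.

By time $N+3$, the vertex $\ell_{i,a}$ reaches every cover vertex except $z_{i+1}$. Apart from these, it reaches only portals and the vertices $\ell_{i,a'}$ with $a'\ge a$. In the interval $[N+4,2N+3]$, each vertex outside the cover has at most one edge. So the earliest arrival of $\ell_{i,a}$ at $z_{i+1}$ is $N+3+a$. It follows that $\ell_{i,a}$ reaches $u_{j,b}$ exactly when $i\ne j$ or $a\le b$, and then it does so through $B$. ∎

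## 7 Temporal Walk Number

*Proof of Result 5.* Let $\operatorname{Reach}(x)$ be the set of vertices that $x$ reaches. A vertex that reaches no other vertex forms only a singleton component, and we disregard it.

Fix a partition of the temporal edges into at most $k$ walks. Assign to each remaining vertex $x$ an earliest temporal edge along which $x$ can be left. Suppose the edges of distinct vertices $x$ and $y$ lie on the same walk, and that of $x$ does not come later.

- In a directed graph, $x$ can follow the walk and arrive at $y$ in time to take the edge of $y$.
- In an undirected non-strict graph, $x$ can reach both ends of that edge by its label.

In both cases $\operatorname{Reach}(x)\supseteq\operatorname{Reach}(y)$.

Order the vertices by inclusion of these sets, breaking ties arbitrarily. This order has width at most $k$. By Dilworth's theorem and bipartite matching, we can compute a partition into $k$ possibly empty chains in polynomial time, without knowing the walks. List each chain by decreasing reachability set.

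Let $v$ have position $p(v)$ in chain $i(v)$. The vertices of chain $j$ that reach $v$ form a prefix, whose length we denote by $q_j(v)$. Associate with $v$ the box
$$B_v=\{\theta\in\mathbb R^k:\ \theta_{i(v)}\ge p(v)\ \text{ and }\ 0\le\theta_j\le q_j(v)\text{ for all }j\}.$$

If $\theta\in B_u\cap B_v$, then $p(u)\le\theta_{i(u)}\le q_{i(u)}(v)$, so $u$ reaches $v$. By symmetry, $v$ reaches $u$.

Conversely, let $C$ be open-connected. Let $\theta_j$ be the last position of a vertex of $C$ in chain $j$, or $0$ if there is none. Then $\theta\in B_v$ for all $v\in C$.

So openTCC reduces to finding a point of maximum depth among at most $n$ boxes in $\mathbb R^k$, and Chan's algorithm [5] gives the stated running time. ∎
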